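\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\mathfrak{Re}}

\begin{document}

\title{Hong-Ou-Mandel Interference of Non-Overlapping Temporal Laser Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hong-Ou-Mandel (HOM) interference between independent lasers reaches a visibility of 50\,\% when the two fields share a mode. Time-resolved detection can preserve this value for mismatched waveforms, but only where they overlap in time. We show that one receiver, which is never adjusted to the waveforms, makes every pair of laser modes interfere. A random spectral phase filter in each arm guarantees a two-photon fringe visibility of $\pi^2/32\approx30.8$\,\% with no photon pair discarded. With additional random phase modulators and a selection of pairs in post-processing, the visibility comes arbitrarily close to 50\,\%, at a yield that depends on neither the overlap nor the number of modes. For instance, a quarter of all pairs gives more than 45\,\%. The waveforms are needed only after the measurement. We obtain the trade-off between visibility and yield explicitly, and prove that no passive linear receiver without feedback guarantees more. If the waveforms are never learned, the best guaranteed visibility is exactly $1/3$, and the same filters attain it.
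\end{abstract}

\section{Introduction}

Two light sources without a common phase produce no stationary interference fringes, yet their photodetection events are correlated. For single photons in identical modes, coincidences behind a beam splitter vanish, as Hong, Ou, and Mandel (HOM) showed \cite{Hong}. For independent lasers they drop by at most one half. In both cases the ordinary dip is proportional to the squared overlap of the two modes.

Detectors that resolve the modes relax this condition \cite{Legero,Tamma}. Time resolution erases a frequency difference \cite{Legero,Zhao}, and is used with independent lasers \cite{Kim1,Kim2} and continuously pumped pair sources \cite{Baghdasaryan,Haussler}. Frequency resolution erases a delay \cite{Gerrits,Jin}, even one far longer than the wavepackets \cite{DiLena,Zhang}. Diagonal analyzers erase a polarization label \cite{Kwiat}, and a time lens removes a known bandwidth mismatch \cite{Krzyzanowski}. Closest to the present work, Agne {\it et al.} \cite{Agne} described time-resolved HOM interference for laser fields with arbitrary envelopes. They showed that the full visibility can be recovered inside the region of temporal overlap. Outside that region nothing interferes.

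Each of these methods is matched to a kind of mismatch, and optimal quantum erasers are likewise chosen for a given state \cite{Englert,Miatto}. If the detectors resolve one fixed basis behind the beam splitter, two waveforms that occupy different basis elements do not interfere at all. The visibility that such a method guarantees for arbitrary waveforms is therefore zero. This matters on links to moving platforms, where delay, Doppler shift and polarization change together, and where it is easier to reconstruct them afterwards than to compensate them in real time.

Here we remove the overlap condition of Ref.~\cite{Agne}. We determine the largest visibility $V_*(Y)$ that a receiver can guarantee for all pairs of waveforms while keeping a fraction $Y$ of the photon pairs. It rises from $\pi^2/32$ at $Y=1$ to the full value $1/2$ as $Y\to0$, and it is reached by turning both fields into temporal speckle. The ingredients have a history. The factor $\pi/4$ is familiar from speckle and phase-only wavefront shaping \cite{Goodman,Vellekoop}, random modulation followed by a Fourier transform is a standard way to spread a vector \cite{Ailon}, and two-photon interference has been studied in random media \cite{Cande,Defienne}. To our knowledge, the guarantee for all waveforms and its optimality are new. All our results are analytical.

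\section{Theoretical framework}
\label{sec:theory}

We begin with the coincidence rate behind a general receiver, evaluate it for Gaussian speckle, and finally show that no receiver can guarantee more than speckle provides.

Laser $i=1,2$ emits a coherent state of amplitude $\sqrt{\mu}\,e^{i\Theta_i(t)}$ in a waveform $\zeta_i$. The waveform is a unit vector that includes envelope, delay, frequency shift and polarization. It describes either an isolated pulse or one period of a modulated continuous-wave (CW) beam. The statistics of $\Theta=\Theta_2-\Theta_1$ are invariant under constant shifts, and we write $\gamma(\tau)=\langle e^{i\Theta(t+\tau)-i\Theta(t)}\rangle$. As in Ref.~\cite{Agne}, the mean powers are equal and the coherence time is long. In particular, we neglect phase noise during the response time of the optics.

A {\it receiver} is any passive linear network followed by photon counters. It may contain modulators, losses and vacuum inputs. It may also have random settings, which are recorded and are independent of the waveforms and of earlier counts. We denote the average over settings by $\E$. A detection outcome $k$ receives from the two lasers the amplitudes
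\begin{equation}
A_k=\langle a_k|\zeta_1\rangle,\qquad B_k=\langle b_k|\zeta_2\rangle,\qquad\text{with}\quad\sum_k|a_k\rangle\langle a_k|\le1,\quad\sum_k|b_k\rangle\langle b_k|\le1 .
\label{eq:receiver}
\end{equation}
The inequalities express energy conservation, and sums become integrals for continuous outcomes. We define the mean intensity, the interference term and the imbalance,
\begin{equation}
s_k=\tfrac12\left(|A_k|^2+|B_k|^2\right),\qquad c_k=A_k^*B_k,\qquad \ell_k=\ln|A_k/B_k| ,
\end{equation}
so that $|c_k|=s_k\sech\ell_k$ and $\sum_k|c_k|\le\sum_ks_k\le1$. The intensity at outcome $k$ is $2\mu[s_k+\re(c_ke^{i\Theta})]$. Averaging a product of two intensities over the laser phases gives the second-order correlation function
\begin{equation}
G^{(2)}_{kl}=4\mu^2\left[s_ks_l+\tfrac12\re\left(c_k^*c_l\gamma\right)\right]
=4\mu^2s_ks_l\left[1+\tfrac12|\gamma|\,v_{kl}\cos\chi_{kl}\right],
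\label{eq:g2}
\end{equation}
where $v_{kl}=\sech\ell_k\sech\ell_l$ and $\chi_{kl}=\arg(c_k^*c_l\gamma)$.

A detector that merges several outcomes adds their $s_k$ and their $c_k$. For example, take a bare beam splitter, polarization-insensitive detectors and unit Jones vectors $\zeta_i(t)$. The first form of Eq.~(\ref{eq:g2}) then gives $\mu^2[1-\frac12|\zeta_1^\dagger(t)\zeta_2(t)|^2]$ for simultaneous counts in opposite ports, which is the HOM square wave of Ref.~\cite{Agne}. By the triangle inequality, merging never increases the fringe amplitude, so we need not consider it in upper bounds.

From now on we count pairs well within the coherence time, where $|\gamma|=1$. After the measurement, each pair is kept with a probability $w_{kl}\in[0,1]$ and sorted by its fringe phase $\chi_{kl}$. This step may use the waveforms and the settings. The yield and the fringe visibility of the retained pairs are
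\begin{equation}
Y=\E\sum_{kl}w_{kl}\,s_ks_l,\qquad V=\frac{1}{2Y}\,\E\sum_{kl}w_{kl}\,|c_kc_l|\le\frac12 .
\label{eq:YV}
\end{equation}
Thus $V$ is the depth of the fringe minimum relative to the level without interference. Section~\ref{sec:real} explains how to measure it.

Suppose first that a lossless receiver makes $A_k$ and $B_k$ independent circular Gaussian variables of equal variance, independently for different outcomes. Their intensities are then exponentially distributed. Hence $z=\tanh\ell=(|A|^2-|B|^2)/(|A|^2+|B|^2)$ is uniform on $(-1,1)$ and independent of $s$. A detected pair has $v=\sqrt{(1-z^2)(1-z'^2)}$, with $(z,z')$ uniform on a square. Keeping the pairs with $v\ge\lambda$, and setting $\kappa=\sqrt{1-\lambda^2}$, we find
\begin{equation}
Y(\lambda)=\int_0^\kappa\sqrt{\frac{\kappa^2-z^2}{1-z^2}}\,dz,\qquad
-\frac{dY}{d\lambda}=\lambda K(\kappa)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{\sin^2\theta+\lambda^{-2}\cos^2\theta}},
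\label{eq:density}
\end{equation}
where $K$ is the complete elliptic integral of the first kind with modulus $\kappa$. This defines the speckle curve $V_*(Y)$ in parametric form,
\begin{equation}
Y=\int_\lambda^1v\,K\!\left(\sqrt{1-v^2}\right)dv,\qquad
V_*(Y)=\frac1{2Y}\int_\lambda^1v^2K\!\left(\sqrt{1-v^2}\right)dv .
\label{eq:curve}
\end{equation}
Since $\sqrt{1-z^2}$ has mean $\pi/4$, we have $V_*(1)=\pi^2/32$. The last integral in Eq.~(\ref{eq:density}) increases with $\lambda$ up to the value $\pi/2$. The inverse function $\lambda(Y)$ is therefore concave, with initial slope $-2/\pi$. It follows that $2V_*(Y)=\int_0^1\lambda(Yu)\,du$ is concave too, and lies between its chord and its initial tangent:
\begin{equation}
\frac12-\left(\frac12-\frac{\pi^2}{32}\right)Y\;\le\;V_*(Y)\;\le\;\frac12-\frac{Y}{2\pi}.
\label{eq:linear}
\end{equation}

We now compare an arbitrary receiver with speckle. Let the waveforms range over a space of dimension $M$, onto which we project $a_k$ and $b_k$. Consider the figure of merit and its speckle value
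\begin{equation}
\Phi=\sum_{kl}|c_kc_l|\,\varphi(\ell_k,\ell_l),\qquad
\Phi_*=\frac14\iint v\,\varphi\,dz\,dz'=\frac14\iint\sech^3\!\ell\,\sech^3\!\ell'\,\varphi(\ell,\ell')\,d\ell\,d\ell' .
\label{eq:Phi}
\end{equation}
We call a continuous function $\varphi$ with values in $[0,1]$ {\it admissible} if $\varphi(-\ell,-\ell')=\varphi(\ell,\ell')$, if its sets $\{\varphi>t\}$ are convex, and if $|\varphi(\ell+d,\ell'+d)-\varphi(\ell,\ell')|\le2|d|$ for all $d$. Fix the receiver setting and draw $\zeta_1,\zeta_2$ independently and uniformly from the unit sphere. An overline denotes the average over waveforms. We bound $\overline\Phi$ in three steps.

First, replace $\zeta_i$ by a Gaussian vector $r_i\zeta_i$ with independent circular entries of variance $1/M$. The radius is independent of $\zeta_i$, and $Mr_i^2$ is gamma distributed with shape $M$. The replacement multiplies $|c_kc_l|$ by $r_1^2r_2^2$, which has mean one, and shifts every $\ell_k$ by $d=\ln(r_1/r_2)$. It therefore changes $\overline\Phi$ by at most
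\begin{equation}
\overline{r_1^2r_2^2\left|\ln r_1^2-\ln r_2^2\right|}\le\sqrt{2/M}.
\label{eq:step1}
\end{equation}
Indeed, the weight $r_i^2$ raises the shape to $M+1$, for which the logarithm has variance $\sum_{n>M}n^{-2}<1/M$.

Second, we remove the correlations between outcomes. The $A_k$ are now Gaussian with variances $p_k=\|a_k\|^2/M$ and squared correlations $\rho_{kl}=|\langle a_k|a_l\rangle|^2/(\|a_k\|^2\|a_l\|^2)$. Define $q_k$ and $\rho'_{kl}$ likewise for the $B_k$, and put $W_{kl}=\sqrt{p_kp_lq_kq_l}$. Terms with $W_{kl}=0$ do not contribute to $\Phi$. Taking the traces of the operators in Eq.~(\ref{eq:receiver}) and of their squares gives
\begin{equation}
\sum_kp_k\le1,\qquad\sum_{kl}p_kp_l\,\rho_{kl}\le\frac1M,
\label{eq:trace}
\end{equation}
and the same for $q_k$ and $\rho'_{kl}$. For $\rho=\rho_{kl}<1$, the intensities $u=|A_k|^2/p_k$ and $u'=|A_l|^2/p_l$ have the joint density
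\begin{equation}
\frac{e^{-(u+u')/(1-\rho)}}{1-\rho}\,I_0\!\left(\frac{2\sqrt{\rho uu'}}{1-\rho}\right)=e^{-u-u'}\sum_{n\ge0}\rho^nL_n(u)L_n(u').
\label{eq:HH}
\end{equation}
This is the Hille-Hardy formula \cite{Szego}, in which the Laguerre polynomials $L_n$ are orthonormal for the weight $e^{-u}$. After averaging over laser 2, the term $(k,l)$ of $\Phi$ has the form $W_{kl}H(u,u')$ with $0\le H\le\sqrt{uu'}$. By Eq.~(\ref{eq:HH}) and the Cauchy-Schwarz inequality, setting $\rho=0$ changes the mean of $H$ by at most $\rho/\sqrt{1-\rho^2}$. Both means lie in $[0,1]$, so the change is at most $\sqrt2\rho$ for every $\rho\le1$. We then treat $\rho'_{kl}$ in the same way. Equation~(\ref{eq:trace}) and Cauchy-Schwarz give $\sum W_{kl}\rho_{kl}\le M^{-1/2}$, so the total change is at most
\begin{equation}
\sqrt2\sum_{kl}W_{kl}\left(\rho_{kl}+\rho'_{kl}\right)\le2\sqrt{2/M}.
\label{eq:step2}
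\end{equation}

Third, we remove any bias of the outcomes towards one laser. With four independent amplitudes and $d_k=\frac12\ln(p_k/q_k)$, the term $(k,l)$ has the mean
\begin{equation}
\frac{W_{kl}}4\iint\sech^3\!\ell\,\sech^3\!\ell'\,\varphi(\ell+d_k,\ell'+d_l)\,d\ell\,d\ell'\le W_{kl}\Phi_* .
\label{eq:step3}
\end{equation}
The inequality follows from Anderson's theorem \cite{Anderson}: the integral of an even, integrable, log-concave function over an origin-symmetric convex set does not increase when the set is translated. We apply it to $\sech^3\!\ell\,\sech^3\!\ell'$ and each set $\{\varphi>t\}$, and integrate over $t$. Since $\sum W_{kl}\le1$, the three steps give $\overline\Phi\le\Phi_*+3\sqrt{2/M}$ for each setting, and hence also on average over settings. Consequently, for every receiver there are waveforms with
\begin{equation}
\E\,\Phi\le\Phi_*+3\sqrt{2/M}.
\label{eq:master}
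\end{equation}

To apply this to the visibility, choose $\varphi=\max(0,1-\lambda\cosh\ell\cosh\ell')$. It is admissible because $\cosh\ell\cosh\ell'=\frac12[\cosh(\ell+\ell')+\cosh(\ell-\ell')]$ is convex, and its derivative under a common shift is at most twice its value in modulus. For this choice $\Phi=\sum s_ks_l\max(0,v_{kl}-\lambda)$ and $\Phi_*=[2V_*(Y)-\lambda]Y$, where $Y=Y(\lambda)$. Any selection rule with yield $Y'$ obeys $(2V-\lambda)Y'\le\E\,\Phi$. We insert Eq.~(\ref{eq:master}) and divide by $Y'\ge Y$. Hence, {\it for every receiver and every $0<Y\le1$, there are waveforms for which all selection rules with yield at least $Y$ satisfy}
\begin{equation}
V\le V_*(Y)+\frac{3}{Y\sqrt{2M}} .
\label{eq:converse}
\end{equation}
For unrestricted waveforms, $M$ is arbitrarily large and no guarantee can exceed $V_*(Y)$.

When all pairs are kept, the optimum can be found exactly for every $M$. Take $\varphi=1$, for which the first step causes no error. Equation~(\ref{eq:HH}) shows that $h(\rho)=\overline{\sqrt{uu'}}$ is a power series with non-negative coefficients, with $h(0)=\pi/4$ and $h(1)=1$. Thus $h(\rho)^2\le\pi^2/16+(1-\pi^2/16)\rho$. Applying Cauchy-Schwarz and Eq.~(\ref{eq:trace}) to $\overline\Phi=\sum W_{kl}h(\rho_{kl})h(\rho'_{kl})$ bounds the guaranteed visibility at $Y=1$ by
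\begin{equation}
V_M=\frac{\pi^2}{32}+\frac1M\left(\frac12-\frac{\pi^2}{32}\right).
\label{eq:VM}
\end{equation}
This value is attained by placing independent Haar-random unitaries in the two arms and resolving $M$ basis modes behind a beam splitter. Any waveforms then become independent uniform unit vectors $f$ and $g$, with $\E|f_m|^2=1/M$ and $\E|f_mf_n|=\pi/(4M)$ for $m\ne n$. Hence $2V=\E(\sum_m|f_mg_m|)^2=1/M+(1-1/M)\pi^2/16$.

\section{Optical realization}
\label{sec:real}

General unitaries are not required to reach the speckle curve. Consider two CW lasers with arbitrary square-integrable modulations of period $T=2\pi/\Omega$, so that each spectrum is a comb. Each arm contains a lossless filter that gives every comb line, in horizontal ($H$) and vertical ($V$) polarization, an independent and uniformly random phase. The two filters are independent, and their settings are redrawn many times during a run. The beams then meet on a 50:50 beam splitter. Each output is analyzed in the diagonal polarization basis $\sigma=\pm1$ by time-resolving detectors.

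We write $x=(t,\sigma)$, with $t$ measured modulo $T$, and normalize the uniform measure to $\int dx=1$. The comb lines $u_{n,H}(x)=e^{-in\Omega t}$ and $u_{n,V}(x)=\sigma e^{-in\Omega t}$ form an orthonormal basis $\{u_j\}$ with $|u_j(x)|=1$. If $\zeta_i=\sum_jf_{ij}u_j$, the filtered fields are
\begin{equation}
F_i(x)=\sum_je^{i\theta_{ij}}f_{ij}u_j(x),\qquad\sum_j|f_{ij}|^2=1 ,
\label{eq:F}
\end{equation}
and the two ports receive $A=F_1/\sqrt2$ and $B=\pm F_2/\sqrt2$. The arguments below also hold for isolated pulses expanded in $N$ modes $x=1,\dots,N$, with the discrete Fourier basis $u_j(x)=e^{2\pi ijx/N}$.

We use Sawa's sharp Khintchine inequality \cite{Sawa,Konig}. It states that, for independent uniform phases $\theta_j$ and any complex numbers $y_j$,
\begin{equation}
\E\Big|\sum_jy_je^{i\theta_j}\Big|\ge\frac{\sqrt\pi}{2}\Big(\sum_j|y_j|^2\Big)^{1/2}.
\label{eq:sawa}
\end{equation}
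It extends to square-summable sequences by mean-square convergence. Thus $\E|F_i(x)|\ge\sqrt\pi/2$ at every $x$, including times at which the input was dark. Using Jensen's inequality and the independence of the filters, we find that {\it for all waveforms, with every pair kept,}
\begin{equation}
V=\frac12\,\E\left(\int|F_1F_2|\,dx\right)^2\ge\frac12\left(\int\E|F_1|\;\E|F_2|\,dx\right)^2\ge\frac{\pi^2}{32}.
\label{eq:allpairs}
\end{equation}
No limit is involved, and by Eq.~(\ref{eq:VM}) the constant cannot be improved.

To reach the rest of the curve, we add a phase modulator in front of each filter. It divides the period into $N$ equal slots and gives them independent uniform phases $\vartheta_m$, repeated in every period. Equation~(\ref{eq:allpairs}) remains valid. Omitting the arm index, the comb amplitudes become $f_j=\sum_me^{i\vartheta_m}g_{mj}$, where $g_{mj}$ is the integral of $u_j^*\zeta$ over slot $m$. Let $\nu_j=\sum_m|g_{mj}|^2$. Cauchy-Schwarz gives $\nu_j\le1/N$, and Parseval's identity gives $\sum_j\nu_j=1$. For any sum with independent uniform phases, expanding the powers yields
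\begin{equation}
\E\Big|\sum y_je^{i\theta_j}\Big|^4=2\Big(\sum|y_j|^2\Big)^2-\sum|y_j|^4,\qquad
\E\Big|\sum y_je^{i\theta_j}\Big|^8\le24\Big(\sum|y_j|^2\Big)^4 .
\label{eq:moments}
\end{equation}
Therefore the spectral concentration $P=\sum_j|f_j|^4$ and the covariance $\Gamma(x,x')=\sum_j|f_j|^2u_j(x)u_j^*(x')$ satisfy
\begin{equation}
\E\iint|\Gamma|^2dx\,dx'=\E P\le2\sum_j\nu_j^2\le\frac2N
\label{eq:spread}
\end{equation}
for every input waveform.

Now fix $x$, $x'$ and the modulator setting. Averaged over the filter, the characteristic function $\exp\{i\,\re[\eta^*F(x)+\eta'^*F(x')]\}$ equals $\prod_jJ_0(y_j)$, where $y_j=|f_j|\,|\eta^*u_j(x)+\eta'^*u_j(x')|$. We have $\sum y_j^2=|\eta|^2+|\eta'|^2+2\re(\eta^*\eta'\Gamma)$. Both $J_0(y)$ and $e^{-y^2/4}$ have modulus at most one, and both exceed $1-y^2/4$ by an amount between $0$ and $y^4/32$. Replacing the factors one at a time gives
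\begin{equation}
\Big|\prod_jJ_0(y_j)-e^{-(|\eta|^2+|\eta'|^2)/4}\Big|\le\frac{P}{32}\left(|\eta|+|\eta'|\right)^4+\frac12|\eta\eta'\Gamma| .
\label{eq:clt}
\end{equation}
Draw $x$ and $x'$ uniformly, and let $N\to\infty$ along any sequence of waveform pairs. By Eq.~(\ref{eq:spread}), the mean of the right-hand side tends to zero. Since the two filters are independent, L\'evy's continuity theorem shows that $F_1(x)$, $F_1(x')$, $F_2(x)$ and $F_2(x')$ converge jointly to four independent unit circular Gaussians.

For the rule $v\ge\lambda$, the sums in Eq.~(\ref{eq:YV}) are means of functions of these four variables, and so is $\E\,\Phi$. The functions are continuous almost everywhere. They are bounded by $s(x)s(x')$ with $s=(|F_1|^2+|F_2|^2)/2$, whose second moment is at most 24 by Eq.~(\ref{eq:moments}). They are thus uniformly integrable, and their means converge to the speckle values. As the sequence of waveforms was arbitrary, we conclude that for $0\le\lambda<1$ and admissible $\varphi$,
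\begin{equation}
Y\to Y(\lambda),\qquad V\to V_*\big(Y(\lambda)\big),\qquad\E\,\Phi\to\Phi_*\qquad\text{\it uniformly over all waveforms.}
\label{eq:achieve}
\end{equation}
Together with Eq.~(\ref{eq:converse}), this proves that $V_*(Y)$ is the optimal guaranteed visibility.

To record the fringe, one laser is detuned by $\Omega/4$. Each additional period between two counts then advances $\chi$ by a quarter cycle and leaves $s_ks_l$ and $v_{kl}$ unchanged. Collecting pairs over four consecutive period separations samples the fringe evenly. By Eq.~(\ref{eq:g2}), $V$ is then twice the mean of $\cos\chi$ over the retained pairs. No phase lock between the lasers is needed.

\section{Predicted results}

Table~\ref{tab} lists the guarantee at several yields. For comparison, consider Gaussian pulses that are displaced by six standard deviations of their intensity in both time and frequency. Time-resolved detection \cite{Agne,Legero} gives $2VY\le(\int|\zeta_1\zeta_2|\,dt)^2=e^{-9}$, and frequency-resolved detection \cite{DiLena,Zhang} gives the same bound. With all pairs kept, their visibility is about $6\cdot10^{-5}$, against at least 0.308 here. At $V=45$\,\% they can keep at most $1.4\cdot10^{-4}$ of the pairs, against more than a quarter here. Larger displacements leave our figures unchanged.

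\begin{table}[h]
\centering
\caption{{\bf Optimal Visibility for Arbitrary Waveforms.} The entries are the bounds of Eq.~(\ref{eq:linear}), rounded outwards. The value at $Y=1$ is $\pi^2/32$.}
\label{tab}
\medskip
\begin{tabular}{lccccc}
\hline
Yield $Y$ & 1 & 0.5 & 0.25 & 0.1 & 0.05\\
$V_*(Y)$ in \% & 30.8 & 40.4--42.1 & 45.2--46.1 & 48.0--48.5 & 49.0--49.3\\
\hline
\end{tabular}
\end{table}

The filters also produce a HOM dip when the waveforms are never learned. Following Ref.~\cite{Agne}, keep only true coincidences, here between opposite ports at the same $x$. Their fringe phase is $\pi$ for any waveforms. Equations~(\ref{eq:g2}) and (\ref{eq:moments}) give the dip visibility
\begin{equation}
V_0=\frac{2\,\E|F_1F_2|^2}{\E\left(|F_1|^2+|F_2|^2\right)^2}=\frac{2}{6-P_1-P_2}\ge\frac13,\qquad P_i=\sum_j|f_{ij}|^4 .
\label{eq:blind}
\end{equation}
It is independent of both the detection time and the optical delay. The lower limit is the known value for thermal light (see, e.g., Ref.~\cite{Zhang}).

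This guarantee is optimal as well. An analysis without knowledge of the waveforms fixes the weights $w_{kl}$ and reference phases $\beta_{kl}$ for each setting. It measures $\re(e^{-i\beta_{kl}}c_k^*c_l)$ in place of $|c_kc_l|$ in Eq.~(\ref{eq:YV}). For uniformly random waveforms, with $m=M/(M+1)$, the second and fourth moments on the sphere give
\begin{equation}
\begin{aligned}
\big|\overline{c_k^*c_l}\big|&=W_{kl}\sqrt{\rho_{kl}\rho'_{kl}},\\
\overline{s_ks_l}&=\tfrac14\left[mp_kp_l(1+\rho_{kl})+mq_kq_l(1+\rho'_{kl})+p_kq_l+q_kp_l\right]\ge\left(m+\tfrac12\right)\big|\overline{c_k^*c_l}\big| .
\end{aligned}
\end{equation}
The inequality uses the arithmetic-geometric mean inequality and $\rho_{kl},\rho'_{kl}\le1$. Summing with the weights shows that some waveforms have $V_0\le1/(2m+1)=(M+1)/(3M+1)$, which tends to $1/3$.

As an example, take the polarization square wave of Ref.~\cite{Agne}. Each polarization has a carrier amplitude $1/2$ and odd harmonics of modulus $1/(\pi|n|)$, so $P_i=2(1/16+1/48)=1/6$. In that work the ideal dip visibility follows a triangle wave in the optical delay and vanishes at half a period. With the filters alone it is $V_0=6/17\approx35.3$\,\% at every delay. For this particular pattern, diagonal analyzers without filters would restore 50\,\% \cite{Kwiat}, but they fail if the channel rotates $H$ and $V$ into the analyzer basis. The bound in Eq.~(\ref{eq:blind}) survives any rotation.

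The same theory applies to entanglement swapping with single photons in the waveforms $\zeta_1$ and $\zeta_2$. Let each photon carry a dual-rail qubit that is maximally entangled with a memory, and let both rails pass through identical receivers with the same setting. A count at $k$ in rail 0 and at $l$ in rail 1 heralds the unnormalized state $\frac12(A_kB_l|01\rangle+B_kA_l|10\rangle)$. Two counts in one rail herald a product state. Once the waveforms are known, optimal local filtering \cite{Bennett,Vidal} produces a perfect Bell pair with twice the smaller Schmidt weight as its probability, namely $\frac12|c_kc_l|e^{-|\ell_k-\ell_l|}$. Relative to the success probability $1/2$ for identical photons, the rate is therefore $\E\,\Phi$ with the admissible function $\varphi=e^{-|\ell-\ell'|}$. Its speckle value is
\begin{equation}
\Phi_*=\frac14\int_{-1}^1\!\int_{-1}^1\left(1-zz'-|z-z'|\right)dz\,dz'=\frac13 .
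\end{equation}
By Eq.~(\ref{eq:achieve}), photons in arbitrary pure modes yield perfect Bell pairs at a rate approaching one third of the ideal one. By Eq.~(\ref{eq:master}), no receiver of this two-rail form guarantees more.

\section{Discussion}

The filters do not make the two modes equal, and their overlap typically remains small. Equation~(\ref{eq:g2}) only asks that both lasers be about equally likely to have caused each count. Speckle achieves this for a fixed fraction of the counts, however many modes are involved. The price is that matched inputs are scrambled too, so a receiver tailored to a mismatch that is known in advance remains preferable.

Two imperfections can be bounded without reference to the number of modes. The first is finite time resolution. Let $\Pi$ denote averaging over time bins of width $\Delta T$, with $T/\Delta T$ an integer. Splitting each field into its bin average and a remainder gives
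\begin{equation}
\sum_{\text{bins}}\Big|\int_{\text{bin}}F_1^*F_2\,dx\Big|\ge\int|\Pi F_1||\Pi F_2|\,dx-\|F_1-\Pi F_1\|\,\|F_2-\Pi F_2\| .
\end{equation}
The field $\Pi F_i$ is again a random-phase sum, in which the amplitude of line $n$ is reduced by $\sinc(n\Omega\Delta T/2)$. The remainder has mean squared norm $\epsilon_i^2=1-\sum_j|f_{ij}|^2\sinc^2(n_j\Omega\Delta T/2)$. For the receiver without modulators, the argument of Eq.~(\ref{eq:allpairs}) then gives
\begin{equation}
V\ge\frac12\left[\frac\pi4\sqrt{(1-\epsilon_1^2)(1-\epsilon_2^2)}-\epsilon_1\epsilon_2\right]^2
\end{equation}
whenever the bracket is positive. The square wave has the autocorrelation $1-2|t|/T$ for $|t|\le T/2$, so $\epsilon_i^2=2\Delta T/(3T)$. The period of 2.83\,ns and the 78\,ps time tags of Ref.~\cite{Agne} correspond to about 36 bins, for which $V\ge28.3$\,\%. This accounts for binning only, and detector jitter would lower it further. For their line shape and 2\,$\mu$s coherence time, $|\gamma|$ stays above 0.98 over five periods.

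The second imperfection is inaccurate knowledge of the waveforms. Suppose that the selection and the fringe phases are computed from unit vectors within a distance $\delta$ of the true ones, up to global phases. By Eq.~(\ref{eq:receiver}) and Cauchy-Schwarz, the errors in $c_k$ sum in modulus to at most $2\delta$, and so do those in $s_k$. The measured $Y$ and $2VY$ then differ from their predicted values by at most $4\delta$.

Our guarantees are averages over the random settings, which an experiment accumulates automatically. The trade-off for $Y<1$ and the swapping rate are reached as $N\to\infty$, with detectors fast enough to resolve the modulated fields, and we have not determined how large $N$ must be in practice. The upper bounds do not cover feedback, auxiliary light or nonlinear optics. Finally, the filters must resolve individual comb lines, and their insertion loss reduces the yield. Line-by-line shaping has been shown at 890\,MHz spacing \cite{Willits}, so a modulation rate of a few gigahertz would be more convenient than the 353\,MHz of Ref.~\cite{Agne}.

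\section{Conclusion}

We have shown that HOM interference between independent lasers requires neither temporal overlap nor advance knowledge of the mismatch. Random phase filters guarantee a visibility of $\pi^2/32$ with all photon pairs, and a dip of $1/3$ without any knowledge of the waveforms. With phase modulators and post-selection, the guarantee follows Eq.~(\ref{eq:curve}) towards the full value of $1/2$. None of these guarantees can be raised by a passive linear receiver without feedback.

Mode matching can thus be moved from the optics into the data analysis, at a constant cost in rate. This could serve links to moving platforms and entanglement swapping between dissimilar emitters. It may also benefit measurement-device-independent key distribution, for which a security analysis of the waveform-dependent selection is still needed.

\begin{thebibliography}{99}
\bibitem{Hong} C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. {\bf 59}, 2044 (1987).
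\bibitem{Legero} T. Legero, T. Wilk, M. Hennrich, G. Rempe, and A. Kuhn, Phys. Rev. Lett. {\bf 93}, 070503 (2004).
\bibitem{Tamma} V. Tamma and S. Laibacher, Phys. Rev. Lett. {\bf 114}, 243601 (2015).
\bibitem{Zhao} T.-M. Zhao {\it et al.}, ``Entangling color-different photons via time-resolved measurement and active feed-forward,'' arXiv:1501.06280.
\bibitem{Kim1} H. Kim, D. Kim, J. Park, and H. S. Moon, ``Hong-Ou-Mandel interference of two independent continuous-wave coherent photons,'' arXiv:2106.02427.
\bibitem{Kim2} H. Kim, O. Kwon, and H. S. Moon, ``Time-resolved two-photon interference of weak coherent pulses,'' arXiv:2106.02434.
\bibitem{Baghdasaryan} B. Baghdasaryan {\it et al.}, ``Asynchronous multi-photon interference for quantum networks,'' arXiv:2602.21050.
\bibitem{Haussler} S. H\"aussler {\it et al.}, ``Looking beyond visibility: Resolving the temporal structure of continuous-wave four-photon Hong-Ou-Mandel interference,'' arXiv:2610.21909.
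\bibitem{Gerrits} T. Gerrits {\it et al.}, Phys. Rev. A {\bf 91}, 013830 (2015).
\bibitem{Jin} R.-B. Jin {\it et al.}, Opt. Express {\bf 23}, 28836 (2015).
\bibitem{DiLena} F. Di Lena {\it et al.}, ``High-precision measurement of time delay with frequency-resolved Hong-Ou-Mandel interference of weak coherent states,'' arXiv:2506.03098.
\bibitem{Zhang} Y. Zhang, K. Jordan, D. England, V. Tamma, E. Karimi, and B. Sussman, ``Attosecond delay metrology beyond the photon coherence time with spectrally resolved Hong-Ou-Mandel interferometry,'' arXiv:2607.16849.
\bibitem{Kwiat} P. G. Kwiat, A. M. Steinberg, and R. Y. Chiao, Phys. Rev. A {\bf 45}, 7729 (1992).
\bibitem{Krzyzanowski} J. Krzy\.zanowski, J. Szuniewicz, S. Kapoor, F. So\'snicki, and M. Karpi\'nski, ``Quantum interference between spectral bandwidth mismatched photons,'' arXiv:2601.12129.
\bibitem{Agne} S. Agne, J. Jin, K. B. Kuntz, F. M. Miatto, J.-P. Bourgoin, and T. Jennewein, ``Hong-Ou-Mandel interference of unconventional temporal laser modes,'' arXiv:2004.11259.
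\bibitem{Englert} B.-G. Englert and J. A. Bergou, Opt. Commun. {\bf 179}, 337 (2000).
\bibitem{Miatto} F. M. Miatto, K. Pich\'e, T. Brougham, and R. W. Boyd, ``The optimal bound of quantum erasure with limited means,'' arXiv:1410.2313.
\bibitem{Goodman} J. W. Goodman, {\it Speckle Phenomena in Optics} (Roberts and Company, 2007).
\bibitem{Vellekoop} I. M. Vellekoop and A. P. Mosk, Opt. Lett. {\bf 32}, 2309 (2007).
\bibitem{Ailon} N. Ailon and B. Chazelle, SIAM J. Comput. {\bf 39}, 302 (2009).
\bibitem{Cande} M. Cand\'e and S. E. Skipetrov, ``Quantum versus classical effects in two-photon speckle patterns,'' arXiv:1211.5083.
\bibitem{Defienne} H. Defienne, M. Barbieri, I. A. Walmsley, B. J. Smith, and S. Gigan, ``Two-photon quantum walk in a multimode fiber,'' arXiv:1504.03178.
\bibitem{Szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975), Sec.~5.1.
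\bibitem{Anderson} T. W. Anderson, Proc. Amer. Math. Soc. {\bf 6}, 170 (1955).
\bibitem{Sawa} J. Sawa, ``The best constant in the Khintchine inequality for complex Steinhaus variables, the case $p=1$,'' Studia Math. {\bf 81}, 107 (1985).
\bibitem{Konig} H. K\"onig, ``On the best constants in the Khintchine inequality for Steinhaus variables,'' Israel J. Math. {\bf 203}, 23 (2014).
\bibitem{Bennett} C. H. Bennett, H. J. Bernstein, S. Popescu, and B. Schumacher, Phys. Rev. A {\bf 53}, 2046 (1996).
\bibitem{Vidal} G. Vidal, Phys. Rev. Lett. {\bf 83}, 1046 (1999).
\bibitem{Willits} J. T. Willits, A. M. Weiner, and S. T. Cundiff, Opt. Express {\bf 20}, 3110 (2012).
\end{thebibliography}

\end{document}
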